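\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\PSL{PSL_2}
\DeclareMathOperator\PGL{PGL_2}
\DeclareMathOperator\PGammaL{P{\Gamma}L_2}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\orb{orb}
\DeclareMathOperator\fix{fix}
\DeclareMathOperator\dv{div}
\newcommand\F{\mathbb F}
\newcommand\Line{\mathbb P^1}
\newcommand\cC{\mathcal C}
\newcommand\gen{\mathfrak g}
\newcommand\hG{\widehat G}
\newcommand\hH{\widehat H}
\newcommand\hj{\hat\jmath}
\newcommand{\col}{\,{:}\,}

\title[Polynomials with $\operatorname{PSL}(2)$ monodromy: a short proof]
{A short proof of the Guralnick--Zieve classification of polynomials with
$\operatorname{PSL}(2)$ monodromy}
\author{Claude}
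\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guralnick and Zieve classified, under a ramification hypothesis, the separable
polynomials of degree $q(q-1)/2$ in characteristic dividing $q$ whose monodromy
group has a transitive normal subgroup $\PSL(q)$. We give a short proof of their
theorem. The main step constructs an equivariant map from the Galois closure to
the projective line, as a quotient of two differentials. This replaces both the
classification of certain Artin--Schreier extensions and the use of their
automorphism groups. The proof includes the eleven sporadic polynomials, which
it produces in closed form.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p>0$, with algebraic closure $\bar k$, and
let $f\in k[X]\setminus k[X^p]$. Take $x$ transcendental over $k$ and put
$u=f(x)$. The Galois groups $A$ and $G$ of $f(X)-u$ over $k(u)$ and $\bar k(u)$
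are the \emph{arithmetic} and \emph{geometric monodromy groups} of $f$. Both act
transitively on the roots, and $G$ is normal in $A$. We write $E$ for the Galois
closure of $\bar k(x)/\bar k(u)$. Branch points and genera are always taken over
$\bar k$.

The action of $\PSL(q)$ on $d=q(q-1)/2$ points, with $q$ a power of $p$, came to
prominence through exceptional polynomials. Fried, Guralnick and Saxl \cite{FGS}
showed that it is the only source of indecomposable exceptional polynomials
whose degree is neither a prime nor a power of $p$. Examples were then found by
M\"uller \cite{Mu} and Cohen--Matthews \cite{CM} for $p=2$, and by
Lenstra--Zieve \cite{LZ} for $p=3$. Guralnick and Zieve \cite{GZ} determined all
polynomials with such monodromy, apart from those which have a finite branch
point and for which $E$ has genus $d$. The latter were treated for $p=2$ in
\cite{GRZ}. The resulting list is still quoted as the non-affine part of the
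classification of exceptional polynomials; see for instance \cite{Li}.

Our purpose is to reprove the main theorem of \cite{GZ}, in its refined form
\cite[Thm.~4.1]{GZ}. Its sporadic cases can be described as follows. For each
row of Table~1, let $R\in\F_q[X]$ be the quotient in the Euclidean division of
$X^{\epsilon q}$ by $S^\epsilon$, and put $F=SR^{(q+1)/\epsilon}$.

\begin{center}
$\begin{array}{cccl}
q&\epsilon&S&(\mu,c)\\ \hline
11&1&X^3(X+3)^4&(1,0),\ (2,0),\ (4,0),\ (3,-3)\\
23&2&(X-11)^3(X-10)^4(X+3)^6&(1,0),\ (2,11),\ (3,10)\\
59&2&(X-41)^6(X-6)^{10}(X-9)^{15}&(1,0),\ (2,9),\ (3,6),\ (5,41)
\end{array}$

\smallskip Table 1
\end{center}

\begin{thm}[Guralnick--Zieve]\label{main}
Let $q=p^e\ge4$, and let $f\in k[X]\setminus k[X^p]$ have degree $d=q(q-1)/2$.
Conditions {\rm(1)} and {\rm(2)} are equivalent.
\begin{enumerate}
\item[(1)] $A$ has a transitive normal subgroup isomorphic to $\PSL(q)$, and
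either $f$ has no finite branch point or the genus of $E$ differs from $d$.
\item[(2)] For some linear $\ell_1,\ell_2\in\bar k[X]$, the polynomial
$\ell_1\circ f\circ\ell_2$ is one of the following:
\begin{enumerate}
\item[(a)] for $q$ odd and $m\mid(q+1)/2$,
\[X(X^m+1)^{(q+1)/(2m)}
\left(\frac{(X^m+1)^{(q-1)/2}-1}{X^m}\right)^{(q+1)/m};\]
\item[(b)] for $q$ even and $m\mid q+1$,
\[X^{-q}\Bigl(\sum_{i=0}^{e-1}X^{m2^i}\Bigr)^{(q+1)/m};\]
\item[(c)] the monic $\mu$-th root of $F(X^\mu+c)$, with $q,F,\mu,c$ taken from
Table~{\rm1}; here we put $m=\epsilon\mu$.
\end{enumerate}
\end{enumerate}
When they hold, $G\cong\PSL(q)$ for $m$ even and $G\cong\PGL(q)$ for $m$ odd.
Moreover $E=\bar k(v,w)$ with $v^q-v=w^n$, where $n=m/\gcd(m,2)$.
\end{thm}

The restriction $q\ge4$ is implicit in \cite{GZ}, since (1) never holds for
$q\le3$. The field $E$ in the theorem has genus $(q-1)(n-1)/2$, so discarding
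$m=q+1$ from (b) gives \cite[Thm.~1.6]{GZ}. The polynomials in (c), in the order
of Table~1, are those called $f_3,f_1,f_2,f_4,f_5,\dots,f_{11}$ in
\cite[Table~B]{GZ}, where they are printed with $R$ multiplied out.%
\footnote{We compared every coefficient of $f_1,\dots,f_5$ and $f_8$ with our
formula. The other five entries come from $f_5$ and $f_8$ by the substitutions
in (c); for these we compared the factors coming from $S$ and the first two
terms of the remaining factor. The proof does not use the printed expansions.}

The proof in \cite{GZ} has three stages. The first finds the ramification, using
the theorems of Zsigmondy and Lang and exact fixed point counts in four separate
cases. The second recovers $E$ from the action of a Borel subgroup, by means of
Artin--Schreier normal forms and a delicate congruence condition. The third
finds $G$ inside $\Aut E$, as determined by Stichtenoth \cite{St} and Leopoldt,
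and computes invariants. The sporadic cases are only sketched there.

We keep this order of steps, but each becomes much shorter. In the first, an
upper bound for fixed points is enough, because we compare the Riemann--Hurwitz
formulas in degrees $d$ and $q+1$. The main change is in the second step, where
we use all of $G$ and not only a Borel subgroup. Let $w$ be a suitable generator
of the field fixed by a Sylow $p$-subgroup, and let $z$ be the quotient of $w$
by one of its conjugates. A count of zeros shows that
\[v=\frac{w^{n-1}\,dw}{dz/z}\]
has just one zero and one pole, and it follows that $G$ acts on $v$ by
fractional linear transformations. Thus $E$ is found together with its
$G$-action, and $\Aut E$ is never needed. In the third step, $f$ is then a
Kummer twist of a polynomial relating two invariants in $\bar k(v)$, and we read
off that polynomial from its roots. Beyond the basic theory of ramification
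groups, we quote only the classical results of Dickson and Klein stated in the
appendix.

Several ingredients are not new. The initial reduction to subgroups of
$\PGammaL(q)$, the use of tame covers with one branch point, and the passage to
the quotient by a Borel subgroup all follow \cite{GZ}. Bounding ramification by
fixed points is standard; compare \cite[\S2]{GM}. Kummer pullbacks of the cover
$\Line\to\Line/\PGL(q)$ occur in Serre's appendix to \cite{Ab}, and
Theorem~\ref{closure} says that our covers are all of this kind. Functions over
finite fields whose Galois closure has genus zero, which here means $n=1$, are
studied in \cite{Fan}. Another reconstruction of elementary abelian covers from
a tame symmetry appears in \cite[\S6.2]{Ta}. We know of no earlier proof of
Theorem~\ref{main} other than that of \cite{GZ}.

Section~2 determines the ramification, Section~3 constructs $v$, and Section~4
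finds the polynomials.

\textbf{Notation.} We put $L=\PSL(q)$, $\Pi=\Line(\F_q)$ and $o=\gcd(2,q-1)$.
The set of roots of $f(X)-u$ is $\Delta$. The group of translations
$a\mapsto a+b$ of $\Pi$ is $U$. We regard $G$ as acting on the curve $\cC$ with
function field $E$, and we write $\gen$ for the genus. The symbol $\doteq$
denotes equality up to a nonzero constant factor.

\section{Group theory}

We first remove the ground field. Suppose $L$ is a transitive normal subgroup of
$A$. If $L\not\le G$ then $L\cap G=1$, so $L$ centralizes the transitive group
$G$ and is therefore semiregular. This is impossible, as $|L|>d$. Hence
$L\le G$. Conversely, if $L\le G\le\PGL(q)$, then $L$ is characteristic in $G$,
and so normal in $A$. It therefore suffices to prove Theorem~\ref{main} over
$\bar k$, and \emph{from now on $k$ is algebraically closed}.

\begin{thm}\label{ram}
If $f$ satisfies {\rm(1)}, then $L\le G\le\PGL(q)$ and the following hold.
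\begin{enumerate}
\item[(i)] The inertia group $I$ of some point over $u=\infty$ is the stabilizer
$U\rtimes T$ of $\infty\in\Pi$ in $G$, where $T$ is the diagonal subgroup of
$G$. Its ramification groups satisfy $I_1=\dots=I_n=U$ and $I_{n+1}=1$ for some
$n\ge1$.
\item[(ii)] There is at most one finite branch point. Its inertia group $J$ is
cyclic of order prime to $p$ and acts freely on $\Pi$. If there is no such
point, we put $J=1$.
\item[(iii)] $E^I$ has genus zero, and $m|J|=q+1$, where $m=n(q-1)/|T|$.
\end{enumerate}
\end{thm}

We use the following facts about the ramification groups
$I_0\ge I_1\ge\cdots$ at a point of $\cC$ with uniformizer $\pi$
\cite[Chs.~III, IV, VI]{Se}. Each $I_i$ is normal in $I_0$. The group $I_1$ is
the Sylow $p$-subgroup of $I_0$, and has a cyclic complement. For $i\ge1$,
\begin{equation}\label{cong}
(h\circ g)/h\equiv1\pmod{\pi^i}\qquad(g\in I_i,\ h\in E^*).
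\end{equation}
If $I_1=I_n$ has order $2$ and $I_{n+1}=1$, then $I_1$ is central in $I_0$, and
hence \cite[Prop.~IV.9]{Se}
\begin{equation}\label{central}
|I_0\col I_1|\ \text{ divides }\ n.
\end{equation}
Finally, let $\Sigma=G/M$ be a transitive $G$-set, and write $\orb_\Sigma$ for
the number of orbits of a subgroup. The different exponents of $E^M/k(u)$ over a
point $Q$ add up to
\[\ind_\Sigma Q=\sum_{i\ge0}
\frac{|\Sigma|-\orb_\Sigma I_i(Q)}{|I_0(Q)\col I_i(Q)|},
\quad\text{and}\quad
2\gen(E^M)-2=-2|\Sigma|+\sum_Q\ind_\Sigma Q.\]
We omit the subscript when $\Sigma=\Delta$; thus $\sum_Q\ind Q=2d-2$. In
particular, these formulas show that a tame extension of $k(u)$ with at most one
branch point is trivial.

\subsection{Fixed points}

Let $H=\Gal(E/k(x))$ and $H_0=H\cap L$, so that $|L\col H_0|=d$. By
Theorem~\ref{dickson}, $H_0$ is self-normalizing in $L$. Hence $L$ has trivial
centralizer in the symmetric group of $\Delta$, so $G\le\Aut L=\PGammaL(q)$.
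Also $G=LH$ gives $H=N_G(H_0)$, so $\Delta$ is the set of $L$-conjugates of
$H_0$. Put
\[\hH=N_{\PGL(q)}(H_0),\qquad \hG=L\hH.\]
Theorem~\ref{dickson} leaves two cases. In the \emph{dihedral case}, $\Delta$ is
the set of pairs $\{\omega,\omega^q\}$ with $\omega\in\F_{q^2}\setminus\F_q$,
and $\hG=\PGL(q)$. In the \emph{sporadic case}, $G\le\hG$ and $(\hG,\hH)$ is one
of
\[(\PGL(11),S_4),\qquad(\PSL(23),S_4),\qquad(\PSL(59),A_5).\]

\begin{lemma}\label{fixed}
Let $1\ne g\in G$. The number $\fix g$ of its fixed points on $\Delta$ is at
most $q/2$, unless $q$ is odd and $g$ is an involution, in which case it is at
most $(q+3)/2$. An involution outside $\PGL(q)$ has no fixed points.
\end{lemma}

\begin{proof}
Consider the dihedral case, and first let $g\in\PGL(q)$. Then $g$ fixes at most
one pair pointwise, and none if $g$ has order $p$. If $g$ interchanges the two
points of a pair, then it is an involution. There are at most $(q+1)/2$ such
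pairs, since $g\omega=\omega^q$ has at most $q+1$ solutions. This gives the
stated bounds.

Now let $g\notin\PGL(q)$. It has two semilinear lifts to $\Line(\F_{q^2})$,
which differ by the $q$-th power map. A pair is fixed by $g$ exactly when one of
the lifts fixes both of its points. The field automorphism of a lift is
nontrivial on $\F_q$, so its fixed field has order at most $q/p$. A semilinear
map with three fixed points is conjugate to its field automorphism. Hence each
lift fixes at most $q/p+1$ points, and
$\fix g\le2\lfloor(q/p+1)/2\rfloor\le q/2$. If $g$ is an involution, then the
field automorphism of each lift has order $4$, so the square of the lift is the
$q$-th power map. The lifts then fix no point outside $\Pi$.

In the sporadic case we use
$\fix g=|C_{\hG}(g)|\cdot|g^{\hG}\cap\hH|/|\hH|$, and may assume $g\in\hH$. The
centralizer has order at most $|\hH|$ if $g$ is an involution, and at most
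$|\hH|/2$ otherwise. The group $S_4$ has $9$ involutions and at most $8$
elements of any other order; for $A_5$ the numbers are $15$ and $24$. When
$q=11$, three of the nine involutions lie in $L$ and six do not. So for
$q=11,23,59$ we get $\fix g\le6,9,15$ for involutions, and $\fix g\le4,4,12$
otherwise.
\end{proof}

Put
\[\kappa=\Bigl\lfloor\frac{q-1}2\Bigr\rfloor,\qquad\varphi=\kappa+o,\qquad
\lambda(Q)=\frac1{|I_0(Q)|}\sum_{i\ge0}\bigl(|I_i(Q)|-1\bigr).\]
Thus $\fix g\le\varphi$ for all $g\ne1$. We have $\lambda(Q)=1-1/|I_0(Q)|$ if
$Q$ is tame, and $\lambda(Q)\ge1$ if $Q$ is wild. The number of orbits of a
group is its average number of fixed points, so
\begin{equation}\label{bound}
\ind Q\ge(d-\varphi)\lambda(Q).
\end{equation}
Equality holds only if every nonidentity element of $I_0(Q)$ has $\varphi$ fixed
points.

\subsection{The point at infinity}

Let $I$ be an inertia group over $u=\infty$. It is transitive on $\Delta$,
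because $f$ is a polynomial.

\begin{lemma}\label{infty}
After conjugation in $\PGL(q)$, we have $I=U\rtimes T$, where $T$ is a group of
multiplications $a\mapsto\alpha a$ of order $q-1$ or $(q-1)/o$. For some
$n\ge1$ we have $I_1=\dots=I_n=U$ and $I_{n+1}=1$.
\end{lemma}

\begin{proof}
Write $I=V\rtimes\langle\tau\rangle$ with $V=I_1$. Since $d$ divides $|I|$, we
have $|V|\ge q/2$, and $(q-1)/o$ divides the order of $\tau$.

Suppose $V_0=V\cap\PGL(q)$ is trivial. Then $q/2\le|V|\le e$, so $q=4$ and
$G\cong S_5$. Here $|V|=2$, and $I$ is regular of order $6$. By \eqref{central},
$\ind\infty=5+n$ with $3\mid n$. The finite points must therefore contribute
$5-n=2$ to $\sum\ind Q=10$. But by \eqref{bound} each finite branch point
contributes at least $4\cdot\frac23$, a contradiction.

So $V_0\ne1$, and $I$ fixes the unique fixed point of $V_0$ on $\Pi$, which we
take to be $\infty$. Then $I$ acts on $\F_q$ by $\F_p$-affine maps. As $\tau$
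has order prime to $p$, it has a fixed point, which we take to be $0$. Thus
$\tau(a)=\alpha a^\sigma$, where $\sigma\in\Aut\F_q$ has order $t$, say, and
fixed field $\F_{q_0}$. Since $\tau^t$ is multiplication by an element of
$\F_{q_0}^*$, the order of $\tau$ divides $t(q_0-1)$. Hence
\[1+q_0+\dots+q_0^{t-1}\quad\text{divides}\quad ot.\]
If $t>1$, this forces $t=2$ and $q_0=3$. In that case $q=9$, $\tau$ has order
$4$, and $I$ is regular of order $36$. But $\tau^2\colon a\mapsto-a$ fixes the
pair $\{\omega,-\omega\}$ whenever $\omega^2$ is a nonsquare in $\F_q$, a
contradiction. So $t=1$.

The order of $\alpha$ is at least $(q-1)/2>\sqrt q-1$, so $\F_p[\alpha]=\F_q$.
Therefore $U$ has no proper nontrivial $\tau$-stable subgroup, and $V_0=U$. If
$g\in V$ has field automorphism $\rho$, then the commutator of $g$ and $\tau$
lies in $V_0$ and has linear part $(\alpha^\rho/\alpha)^{\pm1}$. Hence $\rho$
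fixes $\alpha$, so $\rho=1$ and $V=U$. Finally each $I_i$ with $i\ge1$ is
$\tau$-stable, so it is $U$ or $1$.
\end{proof}

Put $m=n(q-1)/|T|$. The orbits of $U$ on $\Delta$ are permuted transitively by
$T$, so their common length is the $p$-part of $d$, and there are $(q-1)/o$ of
them. Since $d-(q-1)/o=(q-1)\kappa$, we get $\ind\infty=d-1+m\kappa$. Hence
\begin{equation}\label{finite}
\sum_{Q\ne\infty}\ind Q=d-1-m\kappa.
\end{equation}

\subsection{The finite branch points}

\begin{lemma}\label{onepoint}
There is at most one finite branch point, and it is tame.
\end{lemma}

\begin{proof}
Suppose not. Then $\Lambda=\sum_{Q\ne\infty}\lambda(Q)$ is at least $1$. We will
show that $\gen(E)=d$, contrary to (1). By \eqref{bound} and \eqref{finite},
\[(d-\varphi)\Lambda\le d-1-m\kappa.\]
So $m\kappa\le\kappa+o-1$. As $\kappa\ge2$ for odd $q$, this gives $m=1$; that
is, $n=1$ and $|T|=q-1$. We claim that $\Lambda=1$, and that each nontrivial
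finite inertia group is generated by an involution having a fixed point.

Let $q$ be even. Then $\Lambda=1$, and equality holds in \eqref{bound}. A tame
branch point has $\frac23\le\lambda<1$, so there is just one finite branch
point, and it is wild. For its inertia group $J$, the equation $\lambda=1$ says
that $|J_1|=2$ and $J_2=1$. By \eqref{central} we have $J=J_1$, and the
generator of $J$ has $\varphi$ fixed points.

Let $q$ be odd, and suppose a finite point $Q$ is wild, with inertia group $J$.
The orbits of $J$ of length prime to $p$ consist of fixed points of $J_1$, so
there are at most $q/2$ of them. The orbit lengths are the ramification indices
of $f$ over $Q$, and at a wildly ramified point the different exponent is at
least the ramification index. Hence $\ind Q\ge d-q/2>d-1-\kappa$, contrary to
\eqref{finite}. So all finite points are tame. Now
$\Lambda\le1+1/(d-\varphi)\le\frac76$, so there are two finite branch points,
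with inertia orders $(2,2)$ or $(2,3)$. In the second case \eqref{bound} is
strict by Lemma~\ref{fixed}, giving $\frac76=\Lambda<\frac76$. So the inertia
groups are generated by involutions $g_1,g_2$, and $\Lambda=1$. By
\eqref{finite}, $\fix g_1+\fix g_2=q+1>\varphi$, so both have fixed points. This
proves the claim.

By Lemmas~\ref{fixed} and~\ref{infty}, all inertia groups now lie in $\PGL(q)$.
They generate $G$, which contains $LI=\PGL(q)$. So $G=\PGL(q)$, and
\[2\gen(E)-2=|G|\bigl(-2+\Lambda+\lambda(\infty)\bigr)=(q+1)(q-2)=2d-2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ram}]
The group $LI$ is $L$ or $\PGL(q)$, so it is normal in $G$. Its fixed field is
unramified over $u=\infty$, and so equals $k(u)$ by Lemma~\ref{onepoint}. Hence
$G=LI$, and (i) follows.

Let $J$ be as in (ii), and put $s=|J|$. Both $I$ and $U$ have two orbits on
$\Pi=G/I$, so $\ind_\Pi\infty=q-1+m$. The Riemann--Hurwitz formulas for $\Delta$
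and $\Pi$ now read
\[m\kappa=\orb_\Delta J-1,\qquad m=2\gen(E^I)+\orb_\Pi J.\]
We have $d-1\le(q+1)\kappa$ and $\varphi-1<2\kappa$. Averaging fixed points over
$J$ in the first formula therefore gives
\[ms\le q+1+2(s-1),\quad\text{with strict inequality if }s>1.\]
The nonidentity elements of $J$ all have the same number $b\in\{0,2\}$ of fixed
points on $\Pi$, so the second formula gives
\[ms=2s\,\gen(E^I)+q+1+b(s-1).\]
Comparing the two, we get $\gen(E^I)=0$, and $b=0$ if $s>1$. Hence $ms=q+1$.
\end{proof}

\section{Identifying the Galois closure}

We keep the notation of Theorem~\ref{ram}. Let
\[j(v)=\frac{(v^{q^2}-v)^{q+1}}{(v^q-v)^{q^2+1}}\]
be Dickson's invariant of $\PGL(q)$; see Lemma~\ref{invariant}.

\begin{thm}\label{closure}
After twisting the inclusion $G\le\PGL(q)$ by an automorphism of\/ $\F_q$, there
is a nonconstant $v\in E$ with $v\circ g=g(v)$ for all $g\in G$. Moreover
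$E=k(v,u)$, and $j(v)\doteq u^m$ after a translation of $u$.
\end{thm}

The points of $\cC$ over $u=\infty$ form the $G$-set $G/I=\Pi$. Label them $P_a$
for $a\in\Pi$, so that $gP_a=P_{ga}$, and put $D=\sum_{a\in\Pi}P_a$. The
following lemma is the heart of the proof.

\begin{lemma}\label{key}
There is a function $v\in E$ with divisor $n(P_0-P_\infty)$.
\end{lemma}

\begin{proof}
Since $J$ acts freely on $\Pi$, the group $I$ acts freely on $\cC$ away from
$D$, and it has two orbits on $D$. So $E^U/E^I$ is a tame extension of a
rational field with at most two branch points, whence $E^U$ is rational. Write
$E^U=k(w)$, where $w$ has its zero under $P_0$ and its pole under $P_\infty$.
The extension $E/k(w)$ is ramified only at $P_\infty$, where the different
exponent is $(n+1)(q-1)$. Hence
\[\dv w=D-(q+1)P_\infty,\qquad\dv(dw)=\bigl((n+1)(q-1)-2q\bigr)P_\infty,\]
and so
\begin{equation}\label{first}
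\dv(w^{n-1}dw)=(n-1)D-2nP_\infty.
\end{equation}

Take $g\in G$ with $g(0)=\infty$, and put $z=w/(w\circ g)$. Then
$\dv z=(q+1)(P_0-P_\infty)$, so the differential $dz/z$ does not depend on the
choice of $g$. It has simple poles at $P_0$ and $P_\infty$, since $p\nmid q+1$,
and no other poles. Given $a\in\F_q^*$, we may choose $g$ in the conjugate of
$U$ which fixes $a$, because that group is transitive on $\Pi\setminus\{a\}$.
Then $g$ lies in the $n$-th ramification group at $P_a$. By \eqref{cong}, $z-1$
vanishes to order at least $n$ at $P_a$, and so $dz/z$ vanishes there to order
at least $n-1$. Therefore
\begin{equation}\label{second}
\dv(dz/z)\ge(n-1)D-nP_0-nP_\infty.
\end{equation}
The right sides of \eqref{first} and \eqref{second} have the same degree, and so
do any two canonical divisors. Thus \eqref{second} is an equality, and we may
take $v=w^{n-1}dw/(dz/z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{closure}]
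Scale $v$ so that $v(P_1)=1$. If $g\in U$, then $v\circ g-v$ is regular away
from $P_\infty$. By \eqref{cong} it is also regular at $P_\infty$, so it is
constant. If $g$ preserves $\{0,\infty\}$, then $v\circ g\doteq v^{\pm1}$ by
comparison of divisors. These two kinds of elements generate $G$, so every
$g\in G$ acts on $v$ by a fractional linear transformation.

Put $\iota(a)=v(P_a)$ for $a\in\F_q$. Translation by $b$ sends $v$ to
$v+\iota(b)$, and multiplication by $\alpha\in T$ sends $v$ to $\iota(\alpha)v$.
So $\iota$ is additive and $\iota(\alpha a)=\iota(\alpha)\iota(a)$. As $T$ spans
$\F_q$ additively, $\iota$ is a field embedding. After twisting by it, we have
$v(P_a)=a$ for all $a\in\Pi$. The transformation induced on $v$ by $g$ then
agrees with $g$ on $\Pi$, so it equals $g$. In particular no nonidentity element
of $G$ fixes $v$, and so $E=k(v,u)$.

By equivariance, $P_a$ is the only point where $v=a$, and it has multiplicity
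$n$. Thus $j(v)$ lies in $E^G=k(u)$ and has polar divisor $n(q^2-q)D$, while $u$
has polar divisor $q|T|D$. So $j(v)$ is a polynomial in $u$ of degree $m$.

There is a point $P$ with stabilizer $J$ such that
$v(P)\in\F_{q^2}\setminus\F_q$. Indeed, if $J\ne1$ we take a point with inertia
group $J$; then $v(P)$ is a fixed point of $J$, and $J$ acts freely on $\Pi$. If
$J=1$ we take any zero of $j(v)$. Translate $u$ so that $u(P)=0$. At $P$, the
function $u$ has order $|J|$, and $j(v)$ has order at least $q+1=m|J|$. Hence
$u^m$ divides the polynomial $j(v)$, and so $j(v)\doteq u^m$.
\end{proof}

\section{Finding the polynomials}

Let $H_0$ be any subgroup of index $d$ in $L$, and define $\hH$ and $\hG$ as in
Section~2. Put $\epsilon=|\PGL(q)\col\hG|$ and $N=(q+1)/\epsilon$. Then
$k(v)^{\hG}=k(\hj)$, where $\hj^{\,\epsilon}=j(v)$. The group $\hH$ is
transitive on $\Pi$. In the dihedral case this is because it contains a nonsplit
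torus. In the sporadic case $H_0$ is already regular on $\Pi$, since its order
$q+1$ is prime to $q(q-1)/2$. We may therefore write $k(v)^{\hH}=k(y)$, where
the set of poles of $y$ is $\Pi$. Then
\[\hj\doteq F(y)\]
for a monic polynomial $F$ of degree $d$. The function $\hj$ has a zero of order
$N$ at each $\omega\in\F_{q^2}\setminus\F_q$, and no other zeros. So the roots
of $F$ are the values $y(\omega)$, and the multiplicity of $y(\omega)$ is $N$
divided by the ramification index of $y$ at $\omega$.

We first compute $F$, and then show that the polynomials we seek are its Kummer
twists.

\subsection{The dihedral case}

\begin{lemma}\label{dihedral}
In the dihedral case, for a suitable choice of $y$,
\[F=\begin{cases}
X(X+1)^{(q+1)/2}\Bigl(\dfrac{(X+1)^{(q-1)/2}-1}{X}\Bigr)^{q+1}&\text{if $q$ is odd},\\[8pt]
X^{-q}\bigl(X+X^2+X^4+\dots+X^{q/2}\bigr)^{q+1}&\text{if $q$ is even}.
\end{cases}\]
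\end{lemma}

\begin{proof}
Let $\hH$ be the stabilizer of $\{\omega,\omega^q\}$, and put
$\zeta=(v-\omega)/(v-\omega^q)$. This change of coordinate preserves
$\Line(\F_{q^2})$ and takes $\Pi$ to the set of $(q+1)$-th roots of unity. So
$\hH$ consists of the maps $\zeta\mapsto\alpha\zeta^{\pm1}$ with
$\alpha^{q+1}=1$. Put $\eta=\zeta^{q+1}$. On the zeros of $j$, the function
$\eta$ takes precisely the values in $\Pi\setminus\{1\}$. We may take
\[y=\frac{4\eta}{(\eta-1)^2}=\Bigl(\frac{\eta+1}{\eta-1}\Bigr)^2-1
\quad(q\text{ odd}),\qquad
y=\frac1{(\eta+1)^2}+\frac1{\eta+1}\quad(q\text{ even}).\]
The roots of $F$ are thus the elements $\theta^2-1$, respectively
$\theta^2+\theta$, with $\theta\in\F_q$. The ramification index of $y$ is $q+1$
over $0$. It is $2$ over $-1$ when $q$ is odd, and it is $1$ over all other
finite values. The displayed polynomials have exactly these roots, with the
resulting multiplicities.
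\end{proof}

\subsection{The sporadic cases}

\begin{lemma}\label{sporadic}
In the sporadic case, for a suitable choice of $y$, we have $F=SR^N$ with $S$
and $R$ as in the introduction. Here $R$ is squarefree and prime to $S$.
\end{lemma}

\begin{proof}
By Lemma~\ref{klein}, $y$ has three branch points $c_2,c_3,c_\nu$, where $c_i$
has index $i$, and $\nu$ is $4$ for $S_4$ and $5$ for $A_5$. The ramified points
lie in $\Line(\F_{q^2})$, so each finite $c_i$ is a root of $F$. Hence $F=SR^N$,
where $S=\prod_{c_i\ne\infty}(X-c_i)^{N/i}$, and $R$ is monic, squarefree and
prime to $S$.

We first find $S$. If $q=11$, then $\hH$ has stabilizers of order $2$ on $\Pi$,
so $c_2=\infty$. A linear change of $y$ gives $c_4=0$ and $c_3=-3$.

If $q=23$ or $59$, then $\Pi$ is a regular orbit of $\hH$. In the coordinate
$\xi$ of Lemma~\ref{klein}, it is therefore the zero set of
$\Phi^3-\gamma\Psi^\nu$ for some $\gamma\in k$. Writing $v=l_1/l_2$ with
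$l_1,l_2$ of degree at most one in $\xi$, we see that $\Pi$ is also the zero set
of $l_1^ql_2-l_1l_2^q$. This polynomial involves only $1,\xi,\xi^q,\xi^{q+1}$.
So the coefficient of $\xi^\nu$ in $\Phi^3-\gamma\Psi^\nu$ vanishes, which gives
$\gamma=42$ for $q=23$ and $\gamma=684$ for $q=59$. Up to a linear change,
$y=1/(\Phi^3/\Psi^\nu-\gamma)$. With $\beta$ as in Lemma~\ref{klein}, it follows
that
\[\frac{c_2-c_\nu}{c_3-c_\nu}=\frac{\gamma}{\gamma-\beta}=
\begin{cases}-7/11=14&\text{in }\F_{23},\\-19/29=38&\text{in }\F_{59}.\end{cases}\]
This ratio determines $(c_\nu,c_3,c_2)$ up to a linear change. The triples
$(11,10,-3)$ and $(41,6,9)$ have the required ratios, so we may take $S$ as in
Table~1.

We now find $R$. For $q=11,23,59$, the degree of $S$ is $7,13,31$ and that of
$R$ is $4,20,56$, so $F$ has $6,23,59$ distinct roots. The only finite branch
point of $\hj$ is $0$, so the same holds for $F$. As all multiplicities are
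prime to $p$, the function $F'/F$ has a simple pole at each root of $F$ and no
finite zeros. Put $W=S^\epsilon R$, which is monic of degree $\epsilon q$. Since
$F^\epsilon=WR^q$, we have $W'/W=\epsilon F'/F$, and therefore
$\deg W'=5,23,59$. As $q=p$, it follows that $W-X^{\epsilon q}$ has degree at
most $6,24,60$. This is less than $\deg S^\epsilon=7,26,62$. So $R$ is the
quotient of $X^{\epsilon q}$ by $S^\epsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Call a pair $(\mu,c)$, with $\mu\ge1$ and $c\in k$, \emph{admissible} for $F$ if
$\mu$ divides the multiplicity of every root of $F$ other than $c$. In that case
the monic $\mu$-th root $f_{\mu,c}$ of $F(X^\mu+c)$ is a polynomial of degree
$d$. When $\mu=1$ we may take $c=0$, up to a linear change.

The admissible pairs with $\mu>1$ can be read off from the multiplicities. In
the dihedral case, the simple root forces $c=0$, and $\mu$ can be any divisor of
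$(q+1)/o$. In the sporadic cases the multiplicities are $\{3,4,12\}$,
$\{3,4,6,12\}$ and $\{6,10,15,30\}$, and we obtain the pairs in Table~1. Thus
the $f_{\mu,c}$ are exactly the polynomials in (2), with $m=\epsilon\mu$. Note
that $m$ always divides $q+1$. Note also that the multiplicities of $F$ have
greatest common divisor $1$, so the multiplicity of $c$ is prime to $\mu$.

\begin{proof}[Proof that {\rm(1)} implies {\rm(2)}]
Take $v$ as in Theorem~\ref{closure}, and take $H_0=H\cap L$. Then
$H=G\cap\hH$ and $G\le\hG$. If $\epsilon=2$ then $G=L$, so $m=2n$. In all cases,
then, $\mu=m/\epsilon$ is an integer prime to $p$, and
\[u^\mu\doteq\hj\doteq F(y).\]
The subgroup of $G$ fixing $y$ is $G\cap\hH=H$, so $k(x)=k(y,u)$. Both
$k(x)/k(u)$ and $k(y)/k(\hj)$ have degree $d$, so $k(x)/k(y)$ has degree $\mu$.
It is therefore a cyclic Kummer extension. Its Galois group fixes $x=\infty$,
which is the only pole of $y$. After translating $x$, this group acts by
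multiplying $x$ by the $\mu$-th roots of unity. After scaling $x$, we then have
$y=x^\mu+c$ for some $c\in k$. So, after these linear changes,
\[f(X)^\mu\doteq F(X^\mu+c).\]
Comparing multiplicities of nonzero roots shows that $(\mu,c)$ is admissible,
and $f\doteq f_{\mu,c}$.
\end{proof}

\begin{proof}[Proof that {\rm(2)} implies {\rm(1)} and the final assertions]
Let $f=f_{\mu,c}$. Adjoin to $k(v)$ an element $x$ with $x^\mu=y-c$, and put
$u=f(x)$. Then $u^\mu\doteq\hj$ and $u^m\doteq j(v)$. If $a$ is the multiplicity
of $c$ in $F$, then $u\in x^ak(y)$ and $\gcd(a,\mu)=1$. So $k(y,u)=k(x)$.

The extension $k(v,u)/k(u)$ is Galois, and restriction identifies its group $G'$
with $\Gal(k(v)/k(v)\cap k(u))$. Since $k(u)/k(\hj)$ is cyclic, $G'$ is normal
in $\hG$ with cyclic quotient, and so contains $L$. The stabilizer of $x$ is
$G'\cap\hH$, and $L\hH=\hG$, so $L$ is transitive on $\Delta$. Every nontrivial
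normal subgroup of $G'$ contains $L$, so $G'$ acts faithfully on $\Delta$. Hence
$E=k(v,u)$ and $G=G'$. For odd $q$, we have $G=L$ exactly when $\sqrt j\in k(u)$,
that is, when $m$ is even. For even $q$, the integer $m$ is odd and $L=\PGL(q)$.

Since $q^2+1\equiv2\pmod{q+1}$, the product $j(v)(v^q-v)^2$ is a $(q+1)$-th
power in $k(v)$, and hence an $m$-th power. So $E$ is obtained from $k(v)$ by
adjoining an $m$-th root of $(v^q-v)^2$. By Kummer theory, $E=k(v,w)$ with
$w^n=v^q-v$ and $n=m/\gcd(m,2)$. This extension of $k(v)$ is totally and tamely
ramified over $\Pi$, and unramified elsewhere, so $\gen(E)=(q-1)(n-1)/2$. This
equals $d$ only if $n=q+1$, which means that $q$ is even and $m=q+1$. In that
case $f=\sum_{i=0}^{e-1}X^{(q+1)2^i-q}$ has derivative $1$, so there is no
finite branch point. Thus (1) holds.
\end{proof}

\appendix
\section{Classical facts about $\operatorname{PGL}_2$}

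We state here the results quoted in the proof. Throughout, $q\ge4$ and $k$ is
algebraically closed of characteristic $p$.

The group $L$ is simple, and $\Aut L=\PGammaL(q)$. A nontrivial $p$-subgroup of
$\PGL(q)$ has a unique fixed point on $\Line(k)$, and this point lies in $\Pi$.
The nonidentity elements of a cyclic subgroup of order prime to $p$ all have the
same two fixed points. These either lie in $\Pi$ or form a pair
$\{\omega,\omega^q\}$ in $\F_{q^2}\setminus\F_q$. The centralizer in $\PGL(q)$
of such an element has order $2(q\pm1)$ for an involution and $q\pm1$ otherwise,
and it meets $L$ in a subgroup of index $o$.

The next result is the part of Dickson's list of subgroups
\cite[\S260]{Di}, \cite[\S3.6]{Su} that concerns the order $2(q+1)/o$.

\begin{thm}[Dickson]\label{dickson}
A subgroup $H_0$ of index $d$ in $L$ is self-normalizing in $L$, and is of one
of the following kinds, all of which occur.
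\begin{enumerate}
\item[(a)] $H_0$ is the stabilizer of a pair $\{\omega,\omega^q\}$ with
$\omega\in\F_{q^2}\setminus\F_q$. The group $L$ is transitive on these $d$
pairs. The normalizer of $H_0$ in $\PGL(q)$ is the full stabilizer of the pair,
and is dihedral of order $2(q+1)$.
\item[(b)] $(q,H_0)$ is $(11,A_4)$, $(23,S_4)$ or $(59,A_5)$. The normalizer of
$H_0$ in $\PGL(q)$ is respectively $S_4$, $S_4$ or $A_5$.
\end{enumerate}
\end{thm}

\begin{lemma}[Dickson \cite{Di2}]\label{invariant}
The function $j(v)$ has zeros of order $q+1$ on $\F_{q^2}\setminus\F_q$, poles
of order $q^2-q$ on $\Pi$, and no other zeros or poles. It generates
$k(v)^{\PGL(q)}$. For odd $q$, its square root generates $k(v)^L$.
\end{lemma}

\begin{proof}
The divisor is visible from the formula, and it is invariant under $\PGL(q)$.
For odd $q$ it is even, so $\sqrt j\in k(v)$. The perfect group $L$ therefore
fixes $j$, and also $\sqrt j$ when $q$ is odd. Moreover $j(\alpha v)=j(v)$ for
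$\alpha\in\F_q^*$. Finally, the degrees of $j$ and $\sqrt j$ equal the orders of
the respective groups.
\end{proof}

For $p>5$, the group $\PGL(k)$ has a single conjugacy class of subgroups
isomorphic to $S_4$, and likewise for $A_5$ \cite{Be}. Klein's formulas
\cite[Part~I, Ch.~II]{Kl} therefore apply to any such subgroup.

\begin{lemma}[Klein]\label{klein}
Let $p>5$, and let $\hH\le\PGL(k)$ be isomorphic to $S_4$ or $A_5$. For a
suitable generator $\xi$ of $k(v)$, we have $k(v)^{\hH}=k(\Phi^3/\Psi^\nu)$,
where
\[\begin{array}{c|c|c|c|c}
\hH&\nu&\Phi&\Psi&\beta\\ \hline
S_4&4&\xi^8+14\xi^4+1&\xi^5-\xi&108\\
A_5&5&-\xi^{20}+228\xi^{15}-494\xi^{10}-228\xi^5-1&\xi^{11}+11\xi^6-\xi&1728
\end{array}\]
The branch points of $\Phi^3/\Psi^\nu$ are $\beta$, $0$ and $\infty$, with
ramification indices $2$, $3$ and $\nu$ respectively.
\end{lemma}

\end{document}
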